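\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\eps{\epsilon}
\def\real{\mathbb{R}}
\def\R{\mathcal{R}}
\def\A{\mathcal{A}}
\def\E{\mathbf{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{Cov}
\newcommand{\head}[1]{\vspace{3mm}\noindent{\bf #1}}

\title{Instance-Optimal Range Summaries:\\ Samples Are as Good as Any Sketch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\rho,\eps)$-summary of a point set estimates the fraction $\mu(h)$ of the points in any range $h$ within $\eps\max\{\rho,\mu(h)\}$. Tao and Wang bounded its size in terms of the disagreement coefficient of the input. Their bound is nearly tight for the hardest input with a given coefficient and constant $\eps$, but it can be far off on other inputs.

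We identify the parameter that governs \emph{every} input, for every range family and all $\rho$ and $\eps$. It is the largest number $\kappa$ of ranges whose answers can be moved independently, by the allowed error, through bounded changes to the weights of the points. Every input has an unbiased random sample of at most $24\kappa+5$ weighted points that answers each range with expected error $O(\eps)\max\{\rho,\mu(h)\}$. The median of $O(\lambda\log(\kappa+2))$ such samples answers all ranges at once, where $\lambda$ is the VC-dimension. Conversely, every data structure with accuracy $\eps/4$ needs at least $(\kappa-1)/12$ bits, even if it is randomized, answers only one query, and knows the points and their approximate weights for free. So whatever a sketch achieves with $b$ bits, a sample achieves with $O(b+1)$ points and a constant factor more error. The same holds for arbitrary nonnegative linear queries.

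For halfspaces in fixed dimension $d\ge2$, we determine $\kappa$ up to constant factors for every log-concave distribution. It is $\eps^{-2d/(d+1)}$ times the mean of $1/\max\{\rho,\dep(x)\}$, where $\dep$ is the Tukey depth.
\end{abstract}

\section{Introduction}

A summary stands in for a data set that is too large to keep or to transmit. The simplest summaries are weighted samples, but a summary may also store counters, hash values, or any other string from which answers can be decoded. This paper studies two questions. How small can a summary of a \emph{given} input be? And how much is lost by insisting on samples?

Let $X$ be a set of $n$ points and $\R$ a family of ranges whose VC-dimension on $X$ is at most $\lambda$, where $\lambda\ge1$. The input is a probability distribution $\mu$ on $X$. The uniform distribution gives $\mu(h)=|X\cap h|/|X|$. For $0<\rho<1$ and $h\in\R$, put
\[
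 t(h)=\max\{\rho,\mu(h)\}.
\]
An estimate of $\mu(h)$ has the \emph{$(\rho,\eps)$-guarantee} if its error is at most $\eps\,t(h)$. Following Tao and Wang \cite{tw}, a \emph{$(\rho,\eps)$-summary} is any structure that provides such an estimate for all $h\in\R$. We also consider \emph{per-range} summaries. These are randomized, and give the guarantee for each fixed $h$ with probability at least $3/4$.

\subsection{Previous Results}

\noindent{\bf Worst-Case Bounds.} A random sample of size $O(\frac{\lambda}{\rho\eps^2}\log\frac2\rho)$ is a $(\rho,\eps)$-summary with constant probability \cite{lls}. Har-Peled and Sharir \cite{hs} improved the dependence on $\eps$ for halfspaces in two and three dimensions. For halfspaces in $\real^d$ and constant $\rho$, the optimal sample size is $\Theta(\eps^{-2d/(d+1)})$ \cite{alex,mat}. Wei and Yi \cite{wy} asked what can be gained from structures other than samples, and found the optimal number of bits for planar rectangles with additive error.

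\head{Bounds That Depend on the Input.} Tao and Wang \cite{tw} built summaries with
\[
 O\Big(\min\Big\{\frac1\rho,\ \theta\log\frac2\rho\Big\}\cdot\frac{\lambda}{\eps^2}\log\frac2\rho\Big)
\]
points, where $\theta$ is the disagreement coefficient of the input. They showed that \emph{some} inputs with coefficient $\theta$ need $\Omega(\theta)$ words. For halfspaces they obtained size $O(\eps^{-2}\log^{d+1}\frac2\rho)$ for near-uniform data in a box, and $\tilde O(\eps^{-2}\rho^{-(d-1)/(d+1)})$ in a ball. Related upper bounds use total sensitivity \cite{ls} or, for nets, Alexander's capacity and the doubling constant \cite{kz}. For purely relative error, Brakensiek and Guruswami \cite{bg} showed that non-redundancy determines the worst sample size over the subsets of $X$ up to a factor $\eps^{-2}\log^{O(1)}n$. Lovett, Meka and Wang \cite{lmw} reduced the dependence on $n$. None of these parameters determines the dependence on $\eps$ for a given input.

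The closest results in spirit are the approximations of hereditary discrepancy by determinants, factorization norms and volumes \cite{lsv,mnt,dntt}. They concern colorings, and lose factors polylogarithmic in the size of the set system.

\subsection{Our Results}

\noindent{\bf Every Input: An Optimal Summary.} A single input can be hard-wired into a decoder, so a lower bound must concern a small class of inputs around it. Call a distribution $\mu'$ a \emph{neighbor} of $\mu$ if $\frac12\mu(x)\le\mu'(x)\le\frac32\mu(x)$ for all $x\in X$. Such neighborhoods are also used to define instance optimality in private estimation \cite{fmst}. Our benchmark is the best scheme designed with full knowledge of $X$ and $\mu$, which has to work only on the neighbors of $\mu$.

We define the \emph{perturbation dimension} $\kappa=\kappa_\mu(\rho,\eps)$ and prove the following for every $X$, $\mu$, $\R$, $\rho$ and $\eps$ (Theorems~\ref{thm:summary} and~\ref{thm:lb}).
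\begin{itemize}
\item[$-$] An unbiased random sample of at most $24\kappa+5$ points, with nonnegative weights, is a per-range $(\rho,O(\eps))$-summary.
\item[$-$] The median of $O(\lambda\log(\kappa+2))$ such samples is a $(\rho,O(\eps))$-summary.
\item[$-$] Every per-range $(\rho,\eps/4)$-summary for the neighbors of $\mu$ needs at least $(\kappa-1)/12$ bits.
\end{itemize}
All constants are absolute. Thus, if the benchmark uses $b$ bits, then $O(b+1)$ sample points suffice for a constant factor more error. There is no loss in $n$, $|\R|$, $\lambda$, $1/\rho$ or $1/\eps$, and our decoder knows nothing about the input beyond the sample. This statement extends from ranges to all nonnegative linear queries, such as graph cuts, clustering costs and kernel densities.

The comparison is between points and bits. This cannot be avoided: an input consisting of one point has $\kappa\le1$, yet a decoder that serves all inputs must be told where the point is. For the guarantee on all ranges at once, a further factor $O(\lambda\log(\kappa+2))$ remains between our bounds. We do not determine how much of it is necessary.

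The proof runs a local search over sets of ranges, with a determinant defined by Lewis weights as the objective. When no range can be added, the chosen ranges serve as control variates for all the others. When no range can be removed, a constant fraction of them yields the lower bound. The main new step shows that adding one range changes the Lewis weights substantially only on a set of constant total weight (Lemma~\ref{lem:stable}).

\head{Every Log-Concave Distribution: Tight Bounds for Halfspaces.} Let $\R$ be the halfspaces of $\real^d$, with $d\ge2$ fixed. For every log-concave $\mu$ and small $\eps$, we prove (Theorem~\ref{thm:half})
\[
 \kappa_\mu(\rho,\eps)=\Theta\Big(\eps^{-\frac{2d}{d+1}}\int\frac{d\mu(x)}{\max\{\rho,\dep(x)\}}\Big).
\]
The integral has order $\log^d\frac2\rho$ for a box, $\log^{(d+1)/2}\frac2\rho$ for a Gaussian, and $\rho^{-(d-1)/(d+1)}$ for a ball. The ball is the worst log-concave distribution up to a constant factor. This lowers the exponent of $1/\eps$ in both halfspace bounds of \cite{tw}, and supplies lower bounds for these distributions.

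\section{The Perturbation Dimension} \label{sec:dim}

\noindent{\bf Definition on Range Spaces.} Here $\mu$ may be any probability distribution, and $\eps$ any positive number. A finite set $G\subseteq\R$ is \emph{$\eps$-free} if
\begin{equation} \label{eq:free}
 \int\Big|\sum_{h\in G}\alpha_h\one_h\Big|\,d\mu\ \ge\ \eps\sum_{h\in G}|\alpha_h|\,t(h)\qquad\text{for all }\alpha\in\real^G.
\end{equation}
The \emph{perturbation dimension} $\kappa_\mu(\rho,\eps)$ is the largest size of an $\eps$-free set.

The left side of \eqref{eq:free} is the support function of the convex set $\{(\int_h\varphi\,d\mu)_{h\in G}:|\varphi|\le1\}$, and the right side is that of a box. So $G$ is free exactly when reweightings $(1+\varphi)\mu$ with $|\varphi|\le1$ can shift the answers to all $h\in G$ independently by any amounts up to $\eps\,t(h)$. In other words, $\kappa$ is a fat-shattering dimension \cite{ks} of the set of reweightings.

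To compare $\kappa$ with earlier parameters, define the \emph{depth} and the \emph{total sensitivity} \cite{ls} by
\[
 \dep(x)=\inf\{\mu(h):x\in h\in\R\},\qquad \Lambda=\int\frac{d\mu(x)}{\max\{\rho,\dep(x)\}}\le\frac1\rho .
\]

\begin{lemma} \label{lem:sens}
$\kappa_\mu(\rho,\eps)\le\Lambda/\eps^2$.
\end{lemma}
\begin{proof}
In \eqref{eq:free}, take $\alpha_h=\pm1/t(h)$ with independent random signs. For $x\in h$ we have $t(h)\ge\max\{\rho,\dep(x)\}$. By Cauchy--Schwarz,
\[
 \eps|G|\le\int\Big(\sum_{h\in G}\frac{\one_h}{t(h)^2}\Big)^{1/2}d\mu\le\Lambda^{1/2}\Big(\int\sum_{h\in G}\frac{\one_h}{t(h)}\,d\mu\Big)^{1/2}\le\sqrt{\Lambda|G|}. \qedhere
\]
\end{proof}

The coefficient $\theta\ge1$ of \cite{tw} comes with a range $h_0$ of measure at most $\rho$. For $r>\rho$, the ranges that differ from $h_0$ in measure at most $r$ disagree on a set of measure at most $\theta r$. Hence $\mu(\dep\le r)\le\rho+2\theta r$ for $r\ge\rho$, and summing over dyadic $r$ gives $\Lambda=O(\theta\log\frac2\rho)$. So $\kappa=O(\eps^{-2}\theta\log\frac2\rho)$. There is no inequality in the other direction (see Section~\ref{sec:remarks}).

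\head{Definition on Vectors.} For a bounded set $\A\subseteq\real^n$, let $\kappa(\A)$ be the largest size of a set $G\subseteq\A$ with $\|\sum_{a\in G}\alpha_aa\|_1\ge\|\alpha\|_1$ for all $\alpha$. For finite $X$ we have $\kappa_\mu(\rho,\eps)=\kappa(\A)$, where
\begin{equation} \label{eq:rows}
 \A=\{a_h:h\in\R\},\qquad a_h(x)=\frac{\mu(x)\one_h(x)}{\eps\,t(h)}.
\end{equation}

For a vector $p\ge0$, write $\|u\|_{[p]}^2=\sum_xu_x^2/p_x$, where $u$ must vanish wherever $p$ does. A \emph{$(k,c)$-decomposition} of $\A$ consists of a subspace $E$ of dimension at most $k$ and a vector $p\ge0$ with $\sum_xp_x\le k$, such that every $a\in\A$ can be written as
\[
 a=\ell_a+u_a+v_a,\qquad \ell_a\in E,\quad\|u_a\|_{[p]}\le c,\quad\|v_a\|_1\le c .
\]
These definitions and the next lemma also apply to functions on a measure space, with integrals in place of sums over $x$.

\begin{lemma} \label{lem:converse}
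If $\A$ has a $(k,\frac14)$-decomposition, then $\kappa(\A)\le2k$.
\end{lemma}
\begin{proof}
Let $G$ be a set as in the definition of $\kappa(\A)$, of size $N>k$. Let $\Pi$ be the orthogonal projection onto $\{\alpha\in\real^G:\sum_a\alpha_a\ell_a=0\}$, and let $\alpha$ be a standard Gaussian vector in this subspace. Let $\gamma$ be the mean absolute value of a standard Gaussian. Then $\E\|\alpha\|_1=\gamma\sum_a\sqrt{\Pi_{aa}}\ge\gamma(N-k)$. On the other hand,
\[
 \E\Big\|\sum_a\alpha_aa\Big\|_1\le\gamma\sum_x\Big(\sum_au_a(x)^2\Big)^{1/2}+\gamma\sum_a\|v_a\|_1\le\frac\gamma4\big(\sqrt{kN}+N\big)\le\frac{\gamma N}2,
\]
by Cauchy--Schwarz with weights $p$. Hence $N-k\le N/2$.
\end{proof}

\section{Small Summaries Based on the Perturbation Dimension} \label{sec:summary}

We use two known tools.

\head{Lewis Weights.} Let $H\subseteq\real^n$ be a set of $k$ linearly independent vectors. Let $A_H$ be the $k\times n$ matrix with these rows, and let $c_x$ be its columns. For $q\ge0$ that is positive on all nonzero columns, define
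\[
 M_H(q)=\sum_{x:\,c_x\ne0}\frac{c_xc_x^\top}{q_x},\qquad \tau^H_x(q)=\frac{c_x^\top M_H(q)^{-1}c_x}{q_x},
\]
with $\tau_x^H(q)=0$ on zero columns. The matrix $M_H(q)$ is the Gram matrix of $H$ for the norm $\|\cdot\|_{[q]}$. The numbers $\tau^H_x(q)$ form the diagonal of the orthogonal projection onto the span of $\{a/\sqrt q:a\in H\}$, where division is coordinatewise. So they lie in $[0,1]$, sum to $k$, and do not decrease when $H$ grows while $q$ stays fixed.

Lewis's theorem \cite{lewis,cp} gives a unique vector $p^H\ge0$, positive exactly on the nonzero columns, with $\tau^H(p^H)=p^H$. Its entries are the \emph{$\ell_1$ Lewis weights}. Put
\[
 D(H)=\sqrt{\det M_H(p^H)},
\]
with $D(\emptyset)=1$, and $D(H)=0$ if $H$ is linearly dependent.

\head{Balanced Rounding.} The next lemma is a form of the sub-isotropic rounding of Bansal and Garg \cite{bansalgarg} and Bansal \cite{bansal}. It refines the cube method of survey sampling \cite{dt}. Appendix~\ref{app:round} gives a proof.

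\begin{lemma} \label{lem:round}
Let $\pi\in[0,1]^n$ and let $L\subseteq\real^n$ be a subspace of dimension at most $m$. There is a random $Y\in[0,1]^n$ with $\E Y=\pi$ and $\cov(Y)\preceq2\diag(\pi)$ such that, in every outcome, $Y-\pi\perp L$ and at most $2m$ coordinates of $Y$ lie outside $\{0,1\}$.
\end{lemma}

\subsection{Algorithms}

\subsubsection{Computing a Sample}

Let $\A$ be given by \eqref{eq:rows}.
\begin{enumerate}
\item Start with $H=\emptyset$. Make either of the following moves as long as one is available:
\begin{itemize}
\item[$-$] remove a vector $a\in H$ with $D(H)<6\,D(H\setminus\{a\})$;
\item[$-$] add a vector $a\in\A\setminus H$ with $D(H\cup\{a\})>10\,D(H)$.
\end{itemize}
\item Set $\pi_x=\min\{1,p^H_x+1/n\}$. Let $L$ be spanned by the all-ones vector $\one$, the vector $\mu/\pi$, and the vectors $a/\pi$ for $a\in H$.
\item Draw $Y$ by Lemma~\ref{lem:round}. Return the sample $Z$ that gives $x$ the weight $\mu(x)Y_x/\pi_x$.
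\end{enumerate}

\subsubsection{Answering a Query}

With one sample, return the total weight $Z(h)$ of its points in $h$. With several independent samples, return the median of these values.

\subsection{Analysis}

The analysis of Step 1 applies to any bounded set $\A\subseteq\real^n$. It rests on the following lemma, whose constants do not depend on $|H|$.

\begin{lemma} \label{lem:stable}
Let $a\notin H$, and suppose that $H^+=H\cup\{a\}$ is linearly independent. Put $p=p^H$ and $q=p^{H^+}$. Let $r$ be the distance from $a$ to the span of $H$ in the norm $\|\cdot\|_{[q]}$. Then
\[
 \text{\rm(i)}\quad\frac r{\sqrt e}\le\frac{D(H^+)}{D(H)}\le r,\qquad\qquad\text{\rm(ii)}\quad\sum_{x:\,q_x>4p_x}q_x\le5 .
\]
\end{lemma}
\begin{proof}
Let $k=|H|$, $\tau=\tau^H(q)$ and $\delta=q-\tau$. Since $\tau\le\tau^{H^+}(q)=q$, we have $\delta\ge0$ and $\sum_x\delta_x=(k+1)-k=1$. Let $S$ be the set of nonzero columns of $A_H$. On $S$, all of $p$, $q$ and $\tau$ are positive. Off $S$, both $p$ and $\tau$ vanish.

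Write $A_{H,J}$ for the submatrix with column set $J$. By the Cauchy--Binet formula,
\[
 g(z):=\ln\det M_H(e^z)=\ln\sum_{J\subseteq S,\,|J|=k}(\det A_{H,J})^2\exp\Big(-\sum_{x\in J}z_x\Big).
\]
So $g$ is convex on $\real^S$. Its partial derivatives are $-\tau_x^H(e^z)$. The tangent planes at $\ln p$ and at $\ln q$ give
\begin{equation} \label{eq:tangent}
 \sum_{x\in S}p_x\ln\frac{p_x}{q_x}\ \le\ \ln\frac{\det M_H(q)}{\det M_H(p)}\ \le\ \sum_{x\in S}\tau_x\ln\frac{p_x}{q_x}.
\end{equation}
The left side is at least $\sum_S(p_x-q_x)\ge-1$. The right side is at most $\sum_S\tau_x\ln(p_x/\tau_x)\le\sum_S(p_x-\tau_x)=0$. Since $D(H^+)^2=r^2\det M_H(q)$, this proves (i).

Comparing the two ends of \eqref{eq:tangent} gives
\[
 \sum_{x\in S}(\tau_x-p_x)\ln\frac{q_x}{p_x}\le0 .
\]
As $\tau\le q$, a term is negative only if $\tau_x<p_x<q_x$. Its absolute value is then at most $p_x\ln(q_x/p_x)\le q_x-p_x\le\delta_x$. Hence the positive terms sum to at most 1.

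Now suppose that $q_x>4p_x$. If $\tau_x\le q_x/2$, then $q_x\le2\delta_x$, so these $x$ contribute at most 2 to (ii). Otherwise $x\in S$, and its term above is at least $(q_x/4)\ln4\ge q_x/3$. These $x$ contribute at most 3.
\end{proof}

We next compare $D(H)$ with a volume. For linearly independent $H$, let $P(H)=A_H[0,1]^n\subseteq\real^H$. This zonotope has volume $V(H)=\sum_{|J|=|H|}|\det A_{H,J}|$ \cite{shephard}, where $V(\emptyset)=1$. The first inequality below is essentially due to Ball \cite{ball}.

\begin{lemma} \label{lem:vol}
Let $p=p^H$ and $k=|H|$. Then $D(H)\le V(H)$. Also, $V(H')\le e^{k/2}\sqrt{\det M_{H'}(p)}$ for every $H'\subseteq H$.
\end{lemma}
\begin{proof}
Ignore the zero columns of $A_H$, and write $p_J=\prod_{x\in J}p_x$. The vector $M_H(p)^{-1/2}c_x$ has length $p_x$. So Hadamard's inequality gives $|\det A_{H,J}|\le D(H)\,p_J$, and
\[
 D(H)^2=\sum_J(\det A_{H,J})^2/p_J\le D(H)\,V(H).
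\]
For the second claim, Cauchy--Schwarz gives $V(H')^2\le\det M_{H'}(p)\cdot\sum_{|J|=|H'|}p_J$. The last sum is at most $\prod_x(1+p_x)\le e^k$.
\end{proof}

Each move in Step 1 multiplies $D(H)/8^{|H|}$ by at least $5/4$. In particular, $H$ stays linearly independent, so $|H|\le n$. Moreover $D(H)\le V(H)\le\prod_{a\in H}\|a\|_1$. Hence Step 1 terminates. From now on, $H$ denotes its result, $k=|H|$ and $p=p^H$.

\subsubsection{Correctness}

\begin{lemma} \label{lem:decomp}
The span of $H$ and the vector $p$ form a $(k,40)$-decomposition of $\A$.
\end{lemma}
\begin{proof}
Let $a\in\A$ lie outside the span of $H$, and let $q=p^{H\cup\{a\}}$. Since $a$ cannot be added, Lemma~\ref{lem:stable}(i) gives $a=\ell+z$ with $\ell$ in the span and $\|z\|_{[q]}\le10\sqrt e<17$. Let $u$ be the restriction of $z$ to $\{x:q_x\le4p_x\}$, and let $v=z-u$. Then $\|u\|_{[p]}\le2\|z\|_{[q]}<40$. By Cauchy--Schwarz and Lemma~\ref{lem:stable}(ii), $\|v\|_1\le\sqrt5\,\|z\|_{[q]}<40$.
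\end{proof}

Put $w=Y/\pi$. Then $w\ge0$ and $\E w=\one$, so $Z$ is unbiased. By the choice of $L$, the vector $w-\one$ is orthogonal to $\mu$ and to $H$. In particular, $Z$ has total weight 1. Write $a_h=\ell+u+v$ as in Lemma~\ref{lem:decomp}. Using $\cov(w)\preceq2\diag(1/\pi)$, $\pi\ge p$ and $\E|w_x-1|\le2$, we get
\begin{equation} \label{eq:error}
 \frac{\E|Z(h)-\mu(h)|}{\eps\,t(h)}=\E|\langle u+v,w-\one\rangle|\le\sqrt2\,\|u\|_{[p]}+2\|v\|_1\le140 .
\end{equation}

\subsubsection{Bounding the Size}

We have $\sum_xY_x=\sum_x\pi_x\le k+1$, and at most $2(k+2)$ coordinates of $Y$ are fractional. So $Z$ has at most $3k+5$ points. It remains to bound $k$. We do this by finding a cube in a coordinate projection of $P(H)$; see \cite{rv} for general results of this kind.

\begin{lemma} \label{lem:size}
$k\le8\,\kappa(\A)$.
\end{lemma}
\begin{proof}
Assume $k\ge1$. No vector can be removed from $H$. So, by Lemma~\ref{lem:stable}(i), each $a\in H$ has $\|\cdot\|_{[p]}$-distance at least 6 from the span of the others. Take $H'\subseteq H$ of size $k'$, and add the missing vectors one at a time. Each multiplies the Gram determinant by at least 36. With Lemma~\ref{lem:vol}, this gives
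\[
 V(H')\le e^{k/2}\,6^{-(k-k')}D(H)\le e^{k/2}\,6^{-(k-k')}V(H).
\]
Choose $H'\subseteq H$ to maximize $V(H')/2^{|H'|}$. Then $V(H')\ge2^{-(k-k')}V(H)$. Hence $3^{k-k'}\le e^{k/2}$, and $k'\ge k/2$.

Write $P=P(H')$ and $V=V(H')$. For $a\in H'$, let $\mathbf e_a$ be the corresponding unit vector of $\real^{H'}$. The projection of $P$ along $\mathbf e_a$ is $P(H'\setminus\{a\})$, which has volume at most $V/2$ by maximality. Intersecting $P$ with $P-\mathbf e_a$ shortens each fiber in this direction by at most 1. Therefore
\[
 \vol\big(P\cap(P-\mathbf e_a)\big)\ge V/2 .
\]
For $y\in\real^{H'}$, let $W_y=\{\sigma\in\{0,1\}^{H'}:y+\sigma\in P\}$, and let $\mathrm{edges}(W_y)$ count the hypercube edges with both ends in $W_y$. Then
\[
 \int|W_y|\,dy=2^{k'}V,\qquad\int\mathrm{edges}(W_y)\,dy\ge k'\,2^{k'-1}\cdot V/2 .
\]
So some nonempty $W_y$ has at least $\frac{k'}4|W_y|$ edges.

Haussler, Littlestone and Warmuth \cite{hlw} proved that a subset $W$ of the hypercube with VC-dimension $j$ spans at most $j|W|$ edges. Thus $W_y$ shatters a set $G\subseteq H'$ with $|G|\ge k'/4\ge k/8$. The zonotope $P(G)$ then contains all vertices of a translate of $[0,1]^G$. In direction $\alpha$, the zonotope has width $\|\sum_{a\in G}\alpha_aa\|_1$ and the cube has width $\|\alpha\|_1$. Hence $\kappa(\A)\ge|G|$.
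\end{proof}

Lemmas~\ref{lem:decomp} and~\ref{lem:size} give a converse to Lemma~\ref{lem:converse}.

\begin{theorem} \label{thm:structure}
Every bounded set $\A\subseteq\real^n$ has an $(8\kappa(\A),40)$-decomposition with $p\in[0,1]^n$.
\end{theorem}

\subsubsection{All Ranges at Once}

We use a voting argument, as in the compression schemes of Moran and Yehudayoff \cite{my}. Call a sample \emph{bad for $h$} if its error exceeds $560\,\eps\,t(h)$. By \eqref{eq:error} and Markov's inequality, this has probability at most $1/4$. Consider the set system whose elements are the possible samples, with one set of bad samples for each $h\in\R$.

Let $s=3k+5$, and suppose that this system shatters $j\ge\lambda$ samples. By Sauer's lemma, $\R$ has at most $(ejs/\lambda)^\lambda$ traces on their union. The trace of $h$ determines the $j$ values $Z(h)$. The samples that are not bad are those whose value lies in some interval, which leaves at most $(j+1)^2$ possibilities. Thus $2^j\le(ejs/\lambda)^\lambda(j+1)^2$. Writing $j=\lambda y$, we get $2^y\le eys(y+1)^2$, so $j=O(\lambda\log s)$.

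In a set system of VC-dimension $j$, with probability at least $1/2$, a collection of $O(j+1)$ independent draws estimates the probabilities of all sets within $1/5$ \cite{lls}. In that event, fewer than half of the drawn samples are bad for any $h$, so the median is accurate. We have proved:

\begin{theorem} \label{thm:summary}
Let $\mu$ be any distribution on a finite set $X$, let $\R$ be any range family, and put $\kappa=\kappa_\mu(\rho,\eps)$.
\begin{itemize}
\item[\rm(i)] There is a random probability distribution $Z$, supported on at most $24\kappa+5$ points of $X$, such that $\E Z=\mu$ and $\E|Z(h)-\mu(h)|\le140\,\eps\,t(h)$ for every $h\in\R$.
\item[\rm(ii)] With probability at least $1/2$, the median of $O(\lambda\log(\kappa+2))$ independent copies of $Z$ is a $(\rho,560\eps)$-summary.
\end{itemize}
\end{theorem}

\subsubsection{Remarks} \label{sec:remarks}

\noindent{\bf One Sample Cannot Serve All Ranges.} Let $\eps<1$, let $\R$ be the lines in the plane, and let $\mu$ be uniform on $n\ge4/(\rho\eps)$ points in general position. Every line has measure less than $\rho\eps$. So $\kappa=0$, and Theorem~\ref{thm:summary}(ii) stores $O(1)$ points. Yet $\theta=1/\rho$. Moreover, a single sample of total weight 1 with the $(\rho,\eps)$-guarantee for all lines needs at least $1/(2\rho\eps)$ points, since none of its weights can exceed $2\rho\eps$.

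\head{Computation.} The vectors \eqref{eq:rows} have $\ell_1$-norm at most $1/\eps$, so Step 1 makes $O(n\log(2+1/\eps))$ moves. Finding a move takes one computation of Lewis weights for each trace of $\R$ on $X$, for which there is a geometrically convergent iteration \cite{cp}. Step 3 solves at most $n$ semidefinite programs. The algorithm also approximates the perturbation dimension, because Lemmas~\ref{lem:converse}, \ref{lem:decomp} and~\ref{lem:size} give $\frac12\kappa_\mu(\rho,160\eps)\le k\le8\kappa_\mu(\rho,\eps)$. Rounding the weights of an $s$-point sample to multiples of $\rho\eps/s$ adds error at most $\rho\eps$. By Lemma~\ref{lem:sens}, each weight then takes $O(\log\frac2{\rho\eps})$ bits for $\eps<1$.

\section{Tight Bounds for Halfspace Ranges} \label{sec:half}

In this section $\R$ is the family of closed halfspaces in $\real^d$, where $d\ge2$, and $\mu$ has a log-concave density. The function $\dep$ is now the Tukey depth. All constants depend only on $d$, and $B$ is the Euclidean unit ball.

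We need two geometric lemmas, proved in Appendices~\ref{app:regions} and~\ref{app:wet}. The first adapts Macbeath regions \cite{bl,bcp} to log-concave densities.

\begin{lemma} \label{lem:regions}
The interior of the support of $\mu$ can be partitioned into countably many Borel sets $Q_i$. Each comes with a number $m_i>0$, a set $Q_i^*\supseteq Q_i$, and an affine coordinate system, called frame $i$, such that the following hold.
\begin{itemize}
\item[\rm(a)] In frame $i$, we have $\frac1{100}B\subseteq Q_i\subseteq\sqrt d\,B$, and $\mu$ has density $\Theta(m_i)$ on $Q_i$.
\item[\rm(b)] Every point lies in $O(1)$ of the sets $Q_i^*$. Every halfspace $h$ that meets $Q_i$ has $\mu(h\cap Q_i^*)=\Omega(m_i)$. The depth is $\Theta(m_i)$ on $Q_i$ and $O(m_i)$ on $Q_i^*$.
\item[\rm(c)] In frame $i$, the set $U_i=\{y:y_d\ge-c_0|y|-1\}$ has $\mu(U_i)=O(m_i)$, where $c_0\in(0,\frac12]$ is a constant.
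\item[\rm(d)] Let $\rho<1/(d+1)$, and let $I$ be the set of $i$ such that $Q_i$ contains a point of depth at least $\rho$. Then $|I|=\Theta(\Lambda)$.
\end{itemize}
\end{lemma}

\begin{lemma} \label{lem:wet}
For all $r>0$, we have $\mu(\dep\le r)=O(r^{2/(d+1)})$. For every halfspace $h$, we have $\int_h\dep^{-1/d}d\mu=O(\mu(h)^{1-1/d})$.
\end{lemma}

\begin{theorem} \label{thm:half}
There is $\eps_0>0$, depending only on $d$, such that for every log-concave density on $\real^d$, every $0<\rho<1$ and every $0<\eps\le\eps_0$,
\[
 \kappa_\mu(\rho,\eps)=\Theta\big(\eps^{-2d/(d+1)}\,\Lambda\big).
\]
\end{theorem}
\begin{proof}
Replacing $\rho$ by $\min\{\rho,1/(d+2)\}$ changes $t(h)$ and $\Lambda$ by constant factors. So we may assume $\rho<1/(d+1)$.

\medskip\noindent\emph{Upper bound.} Let $s=C\eps^{-2d/(d+1)}$ for a large constant $C$, and let $\omega_i=\max\{\rho,m_i\}/s$. If $\omega_i\le m_i$, cut $Q_i$ into $O(m_i/\omega_i)$ cells by a grid of side $(\omega_i/m_i)^{1/d}$ in frame $i$. The other regions get no cells. Let $E\subseteq L^1(\mu)$ be spanned by the indicators of the cells, and let $p=1/\omega_i$ on $Q_i$ for every $i$. By (a) and (b), both $\dim E$ and $\int p\,d\mu$ are $O(\sum_im_i/\omega_i)=O(s\Lambda)$.

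For a halfspace $h$, let $u$ be the indicator of what remains of $h$ after removing all cells contained in it. Then $\one_h-u\in E$. The support of $u$ in $Q_i$ has measure $O(m_i(\omega_i/m_i)^{1/d})$. Indeed, if $Q_i$ was cut, this support lies within a cell diameter of the boundary of $h$, and otherwise the bound is trivial. The support is empty unless $h$ meets $Q_i$. In that case (b) gives $\omega_i=O(t(h)/s)$ and $m_i^{1-1/d}=O(\int_{h\cap Q_i^*}\dep^{-1/d}d\mu)$. By bounded overlap and Lemma~\ref{lem:wet},
\[
 \int\frac{u^2}p\,d\mu\le O\Big(\big(t(h)/s\big)^{1+1/d}\Big)\sum_{i:\,h\cap Q_i\ne\emptyset}m_i^{1-1/d}=O\big(t(h)^2s^{-1-1/d}\big).
\]
For large $C$, this is at most $(\eps\,t(h)/4)^2$. Lemma~\ref{lem:converse}, applied to the functions $\one_h/(\eps\,t(h))$, gives $\kappa_\mu(\rho,\eps)=O(s\Lambda)$.

\medskip\noindent\emph{Lower bound.} We combine Theorem~\ref{thm:structure} with the finite differences of Chazelle, Matou\v sek and Sharir \cite{cms}. Let $T$ be a large constant, and let $\delta$ be small in terms of $T$ and $d$. For each $i\in I$, take the points $y_j$ of the lattice $T\delta\,\mathbb Z^d$ that lie in $\frac1{400}B$ in frame $i$. Index them by a set $J_i$, of size $s=\Theta((T\delta)^{-d})$. Put
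\[
 \psi_j=\sum_{l=0}^{d+2}(-1)^l\binom{d+2}l\one_{\,y_j+l\delta\mathbf e_d+[0,\delta)^d}.
\]
Each $\psi_j$ is supported on a vertical stack of cubes inside $\frac1{200}B$. Two stacks in the same frame are at distance at least $|y_j-y_{j'}|/2$. Define $\varphi_j$ by $\varphi_j\,d\mu=c_1m_i\psi_j\,dy$. By (a), we have $|\varphi_j|\le1$ for a small constant $c_1$. In total we have $N=s|I|$ functions $\varphi_j$ with disjoint supports.

Define $b_h\in\real^N$ by $b_h(j)=\int_h\varphi_j\,d\mu\,/\,(\eps\,t(h))$. Since $\sum_j|\varphi_j|\le1$, we have $\kappa(\{b_h:h\in\R\})\le\kappa_\mu(\rho,\eps)$. Suppose that $\kappa_\mu(\rho,\eps)\le N/16$, and apply Theorem~\ref{thm:structure} to the vectors $b_h$. Because $p\le1$, all of them are within Euclidean distance 80 of a subspace of dimension at most $N/2$. Let $\Pi$ be the projection onto its orthogonal complement. Then $|\Pi b_h|\le80$ for all $h$, and some $i\in I$ has $\sum_{j\in J_i}\Pi_{jj}\ge s/2$. Fix this $i$ and work in its frame, writing $y=(y',y_d)$.

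Take the random halfspace $h=\{y:y_d\ge\langle\xi,y'\rangle+\beta\}$, where $(\xi,\beta)$ has a fixed smooth density $\chi$. We choose $\chi$ supported in $\{|\xi|\le c_0,|\beta|\le1\}$ and positive on $\{|\xi|\le c_0/2,|\beta|\le1/2\}$. Then $h\subseteq U_i$. Since also $\rho=O(m_i)$, we have $t(h)=O(m_i)$. Put $g_h=\frac{\eps\,t(h)}{c_1m_i}b_h$ and $\Gamma=\E[g_hg_h^\top]$. Then
\begin{equation} \label{eq:energy}
 \sum_{j,j'}\Pi_{jj'}\Gamma_{jj'}=\E|\Pi g_h|^2=O(\eps^2).
\end{equation}
We show that the rows of $\Gamma$ indexed by $J_i$ are dominated by their diagonal entries.

For $j\in J_i$ we have $g_h(j)=\int_h\psi_j\,dy$. With probability $\Omega(\delta)$, we have $|\xi|\le1/(8\sqrt d)$ and the boundary of $h$ passes within vertical distance $\delta/8$ of the center of the top cube of the stack. Then $h$ contains at least a quarter of this cube and misses the others. So $\Gamma_{jj}\ge c_2\delta^{2d+1}$, where $c_2>0$ does not depend on $T$.

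For the other entries, let $\Phi(y,z)$ be the probability that $h$ contains both $y$ and $z$. It vanishes unless $z\in U_i$. We claim that, for $|y|\le1$ and $z\ne y$,
\begin{equation} \label{eq:kernel}
 \big|\partial_{y_d}^{\,d+2}\Phi(y,z)\big|=O\big(1+|y-z|^{-d-1}\big).
\end{equation}
Indeed,
\[
 \partial_{y_d}\Phi(y,z)=\int\chi\big(\xi,\,y_d-\langle\xi,y'\rangle\big)\,\one\big[\langle\xi,z'-y'\rangle<z_d-y_d\big]\,d\xi .
\]
If $|z_d-y_d|\ge|z'-y'|$, the indicator is constant for $|\xi|\le1/2$ and stays so under small changes of $y_d$. All further derivatives are then $O(1)$. Otherwise $|z'-y'|\ge|z-y|/2$, and the integral equals $F(y_d,(z_d-y_d)/|z'-y'|)$, where
\[
 F(\eta,\zeta)=\int_{\langle\xi,\nu\rangle<\zeta}\chi\big(\xi,\eta-\langle\xi,y'\rangle\big)\,d\xi,\qquad\nu=\frac{z'-y'}{|z'-y'|}.
\]
The derivatives of $F$ are bounded uniformly in $\nu$ and $y'$. Differentiating $d+1$ more times gives \eqref{eq:kernel}.

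Integration against $\psi_j$ takes a finite difference of order $d+2$. So, for $z$ at distance $r>0$ from the stack of $j$,
\[
 \Big|\int\psi_j(y)\,\Phi(y,z)\,dy\Big|=O\big(\delta^{2d+2}(1+r^{-d-1})\big).
\]
Summing over the other stacks of frame $i$ gives
\[
 \sum_{j'\in J_i\setminus\{j\}}|\Gamma_{jj'}|\le O(\delta^{3d+2})\sum_{z\in\mathbb Z^d\setminus\{0\}}(T\delta|z|)^{-d-1}=O\big(T^{-d-1}\delta^{2d+1}\big).
\]
The stacks of the other frames lie outside $Q_i$, so they are at distance at least $1/200$ from the stack of $j$. By (c),
\[
 \sum_{j'\notin J_i}|\Gamma_{jj'}|=O\big(\delta^{2d+2}\mu(U_i)/m_i\big)=O(\delta^{2d+2}).
\]
Fix $T$ large enough. For all small $\delta$, we then have $\sum_{j'\ne j}|\Gamma_{jj'}|\le c_2\delta^{2d+1}/8$ for every $j\in J_i$.

In \eqref{eq:energy}, the pairs with $j,j'\notin J_i$ have a nonnegative total, because $\Pi$ and $\Gamma$ are positive semidefinite. Since $|\Pi_{jj'}|\le1$, the whole sum is at least $c_2\delta^{2d+1}(s/2-2s/8)=\Omega(\delta^{d+1})$. This contradicts \eqref{eq:energy} when $\delta=C'\eps^{2/(d+1)}$ for a large constant $C'$. That choice of $\delta$ is small enough when $\eps\le\eps_0$. Hence $\kappa_\mu(\rho,\eps)>N/16=\Omega(\eps^{-2d/(d+1)}\Lambda)$, by (d).
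\end{proof}

\noindent{\bf Remark 1 (Examples).} We have $\Lambda=1+\int_\rho^1\mu(\dep\le r)\,r^{-2}dr$. The order of $\mu(\dep\le r)$ is known for boxes and balls \cite{bl,barany}, and is a direct calculation for Gaussians. This gives the following orders.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
distribution & $\mu(\dep\le r)$ & $\kappa_\mu(\rho,\eps)$\\ \hline
uniform in a box & $r\log^{d-1}(2/r)$ & $\eps^{-2d/(d+1)}\log^d(2/\rho)$\\
Gaussian & $r\log^{(d-1)/2}(2/r)$ & $\eps^{-2d/(d+1)}\log^{(d+1)/2}(2/\rho)$\\
uniform in a ball & $r^{2/(d+1)}$ & $\eps^{-2d/(d+1)}\rho^{-(d-1)/(d+1)}$
\end{tabular}
\end{center}
By Lemma~\ref{lem:wet}, the last row is an upper bound for every log-concave distribution. If a density is within a constant factor of a log-concave one, from above and below, then both sides of \eqref{eq:free} change by constant factors. So the same bounds hold for it.

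\head{Remark 2 (Finite Inputs).} Let $\mu_X$ be the empirical distribution of $n$ independent points from $\mu$. If $n\ge(2/(\rho\eps))^C\log(2/\eta)$ for a large constant $C$, then with probability at least $1-\eta$,
\[
 \kappa_\mu(\rho,2\eps)\le\kappa_{\mu_X}(\rho,\eps)\le\kappa_\mu(\rho,\eps/2).
\]
To see this, note that by Lemma~\ref{lem:sens} only sets $G$ of at most $k=\lceil1/(\rho\eps^2)\rceil$ halfspaces need to be transferred. Such a set cuts $\real^d$ into $O(k^d)$ cells, which belong to a class of VC-dimension $O(k\log k)$. By uniform convergence \cite{lls}, passing from $\mu$ to $\mu_X$ changes each $t(h)$ by at most $\rho/10$. For $\|\alpha\|_1=1$, it changes the left side of \eqref{eq:free} by at most $\rho\eps/10$. Since $t(h)\ge\rho$, both inequalities follow. The halfspace bounds of \cite{tw} require only $n=\Omega(\rho^{-1}\log n)$, so they also cover smaller $n$.

\section{A Matching Lower Bound for Every Input} \label{sec:lb}

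Let $X$ be finite. A \emph{$b$-bit scheme at $\mu$ with accuracy $\eps$} encodes each neighbor $\mu'$ of $\mu$ as a string of $b$ bits. Given the string and any fixed $h\in\R$, its decoder must return $\mu'(h)$ within $\eps\max\{\rho,\mu'(h)\}$ with probability at least $3/4$. The encoder and decoder may depend arbitrarily on $X$, $\R$ and $\mu$, and may share random bits. Any $b$-bit encoding of $(\rho,\eps)$-summaries of the neighbors is such a scheme.

\begin{theorem} \label{thm:lb}
If there is a $b$-bit scheme at $\mu$ with accuracy $\eps/4$, then $\kappa_\mu(\rho,\eps)\le12b+1$.
\end{theorem}
\begin{proof}
Let $G$ be a largest $\eps$-free set. Take disjoint subsets $G_1,G_2\subseteq G$ of size $g=\lfloor|G|/2\rfloor$. We claim that one of them, call it $G'$, satisfies
\begin{equation} \label{eq:centered}
 \int\Big|c+\sum_{h\in G'}\alpha_h\one_h\Big|\,d\mu\ge\eps\sum_{h\in G'}|\alpha_h|\,t(h)\qquad\text{for all }\alpha\text{ and all }c\in\real.
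\end{equation}
Otherwise each of $G_1$ and $G_2$ has a violation, with $c\ne0$ because $G$ is free. Scale the two violations so that their constants are $1$ and $-1$. By the triangle inequality, their sum violates \eqref{eq:free}, a contradiction.

By linear programming duality, the minimum over $c$ of the left side of \eqref{eq:centered} is the support function of
\[
 \Big\{\Big(\int_h\varphi\,d\mu\Big)_{h\in G'}:\ |\varphi|\le1,\ \int\varphi\,d\mu=0\Big\}.
\]
So this set contains $(\sigma_h\eps\,t(h))_{h\in G'}$ for every $\sigma\in\{-1,1\}^{G'}$. With the corresponding $\varphi$, the distribution $\mu_\sigma=(1+\varphi/2)\mu$ is a neighbor of $\mu$, and
\[
 \mu_\sigma(h)=\mu(h)+\sigma_h\,\eps\,t(h)/2\qquad\text{for all }h\in G'.
\]
On $\mu_\sigma$, the allowed error for $h$ is at most $\frac\eps4\cdot\frac32t(h)<\eps\,t(h)/2$. Comparing the estimate with $\mu(h)$ therefore recovers $\sigma_h$ with probability at least $3/4$.

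The rest is the standard bound for the index problem \cite{knr}. Take $\sigma$ uniformly at random. By Fano's inequality, given the shared random bits, the string carries at least $1-\mathrm H_2(1/4)>1/6$ bits of information about each $\sigma_h$, where $\mathrm H_2$ is the binary entropy. The signs are independent, so $b\ge g/6$. Hence $|G|\le2g+1\le12b+1$.
\end{proof}

Theorems~\ref{thm:summary} and~\ref{thm:lb} together give the result in the title.

\begin{corollary} \label{cor:main}
Suppose that there is a $b$-bit scheme at $\mu$ with accuracy $\eps$. Then $\mu$ has an unbiased random sample of $O(b+1)$ weighted points with expected error $O(\eps)\,t(h)$ on every range $h$. It also has a $(\rho,O(\eps))$-summary that consists of $O(\lambda(b+1)\log(b+2))$ weighted points. The algorithm of Section~\ref{sec:summary}, run with $4\eps$, finds both without access to the scheme.
\end{corollary}

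\noindent{\bf Remark (Other Linear Queries).} The proofs of Theorem~\ref{thm:summary}(i) and Theorem~\ref{thm:lb} use only that $\one_h\ge0$. So both results, and the first claim of Corollary~\ref{cor:main}, hold for any family of functions $h:X\to[0,\infty)$, with $\mu(h)=\sum_x\mu(x)h(x)$. They also hold for $\rho=0$, after discarding the queries with $\mu(h)=0$. For example, let $X$ be the edge set of a graph, and let the queries evaluate its Laplacian quadratic form. The corollary turns the spectral sketches of Jambulapati and Sidford \cite{js} into reweighted subgraphs. Chu et al.\ \cite{chu} obtained such subgraphs by means of short cycle decompositions. The corollary shows that a conversion from sketches to samples exists for every family of nonnegative linear queries.

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:round}} \label{app:round}

For a matrix $U$, let $\diag U$ denote its diagonal part. Start with $Y=\pi$. Suppose that $Y$ has $f>2m$ fractional coordinates, and restrict attention to them. The vectors supported on these coordinates and orthogonal to $L$ form a space $W$ of dimension greater than $f/2$.

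We claim that some positive semidefinite $U$ of trace 1, with range in $W$, satisfies $U\preceq2\diag U$. Let $C$ be a positive definite $f\times f$ matrix, and let $\Delta=\diag C$. The matrix $\Delta^{-1/2}C\Delta^{-1/2}$ has trace $f$, so at most $f/2$ of its eigenvalues exceed 2. Hence $C-2\Delta$ is not positive definite on $W$. So some unit vector $z\in W$ satisfies
\[
 \langle C,\ zz^\top-2\diag(zz^\top)\rangle=z^\top(C-2\Delta)z\le0 .
\]
By compactness, this also holds for positive semidefinite $C$. The minimax theorem, applied to $U$ and $C$ of trace 1, proves the claim.

Write $U=\sum_iz_iz_i^\top$ with nonzero $z_i\in W$. Let $\alpha_i,\beta_i>0$ be maximal such that $Y+\alpha_iz_i$ and $Y-\beta_iz_i$ lie in $[0,1]^n$. Choose $i$ with probability proportional to $1/(\alpha_i\beta_i)$. Then move to one of these two points, with the probabilities that give the step mean zero. Given $i$, the step has covariance $\alpha_i\beta_iz_iz_i^\top$. So its overall covariance is a multiple of $U$.

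Each step makes another coordinate integral, so the process ends within $n$ steps. The covariances of martingale steps add up. Therefore $\cov(Y)\preceq2\diag\cov(Y)\preceq2\diag(\pi)$, where the last inequality uses $\E Y_x^2\le\E Y_x=\pi_x$. \qed

\section{Proof of Lemma~\ref{lem:regions}} \label{app:regions}

Let $f$ be the upper semicontinuous density of $\mu$, and let $S$ be the interior of its support. For $x\in S$, define
\[
 \phi_x(y)=\ln\frac{f(x+y)}{f(x)},\quad K_x=\{y:\phi_x(y)\ge-1\},\quad N_x=K_x\cap(-K_x),\quad m(x)=f(x)\vol N_x .
\]
Both $K_x$ and $N_x$ are convex bodies with 0 in the interior. Write $\|y\|_K$ for the gauge of a body $K$. Since $\phi_x$ is concave and $\phi_x(0)=0$,
\begin{equation} \label{eq:concave}
\begin{gathered}
 \phi_x(y)\le\|y\|_{N_x}\ \text{ for all }y,\qquad\phi_x(y)\ge-\|y\|_{N_x}\ \text{ for }y\in N_x,\\
 \phi_x(y)\le-\|y\|_{K_x}\ \text{ for }y\notin K_x .
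\end{gathered}
\end{equation}
If $z\in x+N_x/4$ and $y\in N_x/2$, then $\phi_x(z-x\pm y)\ge-3/4\ge\phi_x(z-x)-1$. So $N_x/2\subseteq N_z$. Applying this a second time, with $x$ and $z$ exchanged, gives
\begin{equation} \label{eq:compare}
 z\in x+N_x/8\quad\Longrightarrow\quad N_x/2\subseteq N_z\subseteq2N_x\ \text{ and }\ m(z)=\Theta(m(x)).
\end{equation}

\head{Frames.} For $x\in S$, John's theorem gives coordinates centered at $x$ in which $B\subseteq N_x\subseteq\sqrt d\,B$. In these coordinates, $\mu$ has density $\Theta(m(x))\,e^{\phi_x(y)}$. The polar body $K_x^\circ$ lies in $B$. Its width in a unit direction $u$ is $\|u\|_{K_x}+\|-u\|_{K_x}\ge\|u\|_{N_x}\ge1/\sqrt d$. By John's theorem again, it contains a ball of some constant radius $2c_0\le1$. Rotate the coordinates so that the center of this ball is $\zeta\mathbf e_d$ with $0\le\zeta\le1$.

On $U=\{y:y_d\ge-c_0|y|-1\}$ we then have
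\[
 \|y\|_{K_x}\ge\zeta y_d+2c_0|y|\ge c_0|y|-1 .
\]
By \eqref{eq:concave}, $\phi_x(y)\le O(1)-c_0|y|$ on $U$. So $\mu(U)=O(m(x))$. Since $U$ contains a halfspace through $x$, we also get $\dep(x)=O(m(x))$.

\head{Proof of (a)--(c).} Take a maximal family of points $x_i\in S$ such that the bodies $x_i+N_i/100$ are disjoint, where $N_i=N_{x_i}$. Put $m_i=m(x_i)$. For any $x\in S$, the body $x+N_x/100$ meets some $x_i+N_i/100$. Then \eqref{eq:compare} gives $N_x\subseteq4N_i$, so $x\in x_i+N_i/20$. We can therefore partition $S$ into Borel sets $Q_i$ with
\[
 x_i+N_i/100\ \subseteq\ Q_i\ \subseteq\ x_i+N_i/20 .
\]
Let $Q_i^*=x_i+N_i/10$, and let frame $i$ be the frame of $x_i$. Then (a) and (c) hold.

For the indices $i$ with $z\in Q_i^*$, the bodies $x_i+N_z/200$ are disjoint and lie in $z+N_z$, by \eqref{eq:compare}. So there are $O(1)$ such indices. A halfspace that contains a point $z\in Q_i$ contains half of the symmetric body $z+N_i/20\subseteq Q_i^*$. This half has measure $\Omega(m_i)$, so in particular $\dep(z)=\Omega(m_i)$. Finally, $\dep(z)=O(m(z))=O(m_i)$ on $Q_i^*$. This proves (b).

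\head{Proof of (d).} For $i\in I$ we have $m_i=\Omega(\rho)$, so $Q_i$ contributes $\Theta(1)$ to $\Lambda$. It remains to prove $\mu(\dep<\rho)=O(\rho|I|)$.

Because $\mu$ has a density, the depth is continuous and its defining infimum is attained. Let $o\in S$ be a centerpoint, so that $\dep(o)\ge1/(d+1)>\rho$. Take $y\in S$ of depth less than $\rho$. The segment $oy$ contains a point $z$ of depth exactly $\rho$. Then $z\in Q_i$ for some $i\in I$ with $m_i=\Theta(\rho)$. Let $h$ be a halfspace of measure $\rho$ that contains $z$. It does not contain $o$, so it contains $y$.

Work in frame $i$, with $\phi=\phi_{x_i}$ and $K=K_{x_i}$. The convex set $h\cap K$ contains $z$, and it contains a ball of radius $1/40$ inside $\sqrt d\,B$. Its volume is $O(\mu(h)/m_i)=O(1)$. Hence $h\cap K\subseteq RB$ for a constant $R$. If $|y-z|\ge3R$, the point of the segment $zy$ at distance $3R$ from $z$ lies in $h\setminus K$. There $\phi<-1$, whereas $|\phi(z)|\le1/20$. Concavity gives
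\[
 \phi(y)\le C-c|y|
\]
for constants $C,c>0$. By \eqref{eq:concave}, the same holds when $|y-z|<3R$, after increasing $C$. The points that satisfy this inequality in frame $i$ have measure $O(m_i)=O(\rho)$. Summing over these $i\in I$ completes the proof. \qed

\section{Proof of Lemma~\ref{lem:wet}} \label{app:wet}

For the uniform distribution on any convex body in $\real^d$, the points of depth at most $r$ have measure $O(r^{2/(d+1)})$. This is the classical upper bound on the wet part \cite{bl,barany}.

For a log-concave density $f$ and an integer $j\ge1$, let $\mu_j$ be uniform on $L_j=\{f\ge e^{-j}\max f\}$, and let $\gamma_j=e^{-j}\max f\cdot\vol L_j$. Log-concavity gives $\vol L_j\le j^d\vol L_1$. Since $\gamma_1\le1$, we have $\gamma_j\le e^{1-j}j^d$. Also $\gamma_j\mu_j\le\mu\le e\sum_l\gamma_l\mu_l$. A point of depth at most $r$ for $\mu$ therefore has depth at most $r/\gamma_j$ for $\mu_j$. Hence
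\[
 \mu(\dep\le r)\le e\sum_j\gamma_j\cdot O\big((r/\gamma_j)^{2/(d+1)}\big)=O(r^{2/(d+1)}).
\]
As $2/(d+1)>1/d$, summing over dyadic values of $r$ gives $\int\dep^{-1/d}d\mu=O(1)$. Apply this to $\mu$ conditioned on $h$, which is again log-concave. The depth for $\mu$ is at least $\mu(h)$ times the depth for the conditioned distribution, and the second claim follows. \qed

\end{document}
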